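\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\mes}{mes}
\newcommand{\tri}{\bigtriangleup}

\begin{document}

\title[Triangular Walsh-Fej\'er means]{A short proof of the almost everywhere convergence of triangular Walsh-Fej\'er means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2017 G\'at showed that the Fej\'er means of the triangular partial sums of the two-dimensional Walsh-Fourier series of any integrable function converge to the function almost everywhere. We give a short, self-contained proof of this theorem and of the corresponding weak type $(L^1,L^1)$ inequality. The Walsh kernel is written as an integral of the trigonometric Fej\'er kernel against a product of independent factors. The kernel estimate then comes down to the fact that $|\sin v|$ and $|\sin 2v|$ cannot both be equal to $1$.
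\end{abstract}

\maketitle

\section{introduction}

By a theorem of Fefferman \cite{fef} from 1971, the partial sums of a double trigonometric Fourier series, taken over the dilates of a polygon around the origin, converge a.e.\ for every function in $L^p$, $p>1$. The Walsh system behaves differently: for each $1\le p<2$ Harris \cite{har} found a function in $L^p$ whose triangular Walsh-Fourier sums diverge a.e. Taking arithmetic means restores convergence, even in $L^1$. This is due to Herriot \cite{her} for the trigonometric system and to G\'at \cite{gat} for the Walsh system. The purpose of this note is to give a short proof of G\'at's theorem.

We first fix the notation, which mostly follows \cite{gat, sws}. Let $\mathbb N:=\{0,1,\dots\}$ and $I:=[0,1)$. Lebesgue measure is denoted by $\mes$, the imaginary unit by $\imath$, and absolute constants, not always the same, by $C$. Write $k\in\mathbb N$ and $u\in I$ in base $2$ as $k=\sum_{j\ge0} k_j2^j$ and $u=\sum_{j\ge0} u_j2^{-j-1}$. As usual, $I$ is identified, up to a countable set, with the group of $0$--$1$ sequences. Thus $+$ on $I$ and $I^2$ is digitwise addition modulo $2$, and translations preserve the measure. The digits $u_j$ are independent and take each of their two values with probability $1/2$. The Rademacher and the Walsh-Paley functions are
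\[
r_j(u):=(-1)^{u_j},\qquad \omega_k(u):=\prod_{j\ge0} r_j(u)^{k_j}.
\]
For $a\in\mathbb N$ put $I_a:=\{u\in I: u_j=0 \text{ for all } j<a\}$. The translates of $I_a^2:=I_a\times I_a$ are the \emph{dyadic squares of rank $a$}.

For $x=(x^1,x^2)\in I^2$ and $i,j\in\mathbb N$ let $\omega_{i,j}(x):=\omega_i(x^1)\omega_j(x^2)$. For $f,g\in L^1(I^2)$ let
\[
\hat f(i,j):=\int_{I^2}f\omega_{i,j},\qquad f*g(y):=\int_{I^2}f(x)g(x+y)\,dx .
\]
The rectangular and the triangular partial sums are
\[
S_{k,l}f:=\sum_{i<k,\ j<l}\hat f(i,j)\omega_{i,j},\qquad
S_k^{\tri}f:=\sum_{i+j<k}\hat f(i,j)\omega_{i,j},
\]
and the triangular Fej\'er means and their maximal operator are
\[
\sigma_n^{\tri}f:=\frac1n\sum_{k=0}^{n-1}S_k^{\tri}f=\frac1n\sum_{k=0}^{n-1}S_{k,n-k}f,
\qquad \sigma_*^{\tri}f:=\sup_{n\ge1}|\sigma_n^{\tri}f| .
\]
The two sums agree because each contains the term with index $(i,j)$ exactly $(n-i-j-1)_+$ times, where $s_+:=\max(s,0)$. Hence $\sigma_n^{\tri}f=f*K_n^{\tri}$ with
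\begin{equation}\label{kernel}
K_n^{\tri}=\sum_{i,j\ge0}\Bigl(1-\frac{i+j+1}{n}\Bigr)_+\omega_{i,j}.
\end{equation}

Goginava and Weisz \cite{gw} obtained $\sigma^{\tri}_{2^n}f\to f$ a.e.\ for $f\in L^1(I^2)$, and general lacunary sequences of indices are covered by \cite{gatM}. G\'at and Goginava \cite{gg} showed that the operators $\sigma_n^{\tri}$ are uniformly bounded from the dyadic Hardy space $H_p$ to $L^p$ for $4/5<p\le\infty$. For a.e.\ convergence along the full sequence, the only proof we know of is that of \cite{gat}; see also the recent survey \cite[Section 11.4]{epi}. Nearly all of that proof is spent on estimating the maximal kernel off a dyadic square. It combines a fourth moment count of binary blocks, a long case analysis of the carries in the addition of two integers, and estimates for the one-dimensional Walsh-Fej\'er kernels.

We replace these steps by one identity. The weights in \eqref{kernel} are Fourier coefficients of the \emph{trigonometric} Fej\'er kernel
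\[
F_n(t):=\sum_{|k|<n}\Bigl(1-\frac{|k|}{n}\Bigr)e^{\imath kt}=\frac{\sin^2(nt/2)}{n\sin^2(t/2)} .
\]
Also, for $A\in\mathbb N$, $u\in I$ and $t\in\mathbb R$, multiplying out gives
\begin{equation}\label{product}
P_A(u,t):=\prod_{j=0}^{A-1}\bigl(1+r_j(u)e^{\imath 2^jt}\bigr)=\sum_{k=0}^{2^A-1}\omega_k(u)e^{\imath kt}.
\end{equation}
If $n\le 2^A$, then only indices $i,j<2^A$ contribute to \eqref{kernel}. Integrating term by term, we therefore get
\begin{equation}\label{formula}
K_n^{\tri}(x)=\frac1{2\pi}\int_{-\pi}^{\pi}F_n(t)\,e^{\imath t}P_A(x^1,t)P_A(x^2,t)\,dt
\qquad(1\le n\le 2^A).
\end{equation}
Here $n$ occurs only in $F_n$, so a maximum over $n$ is easy to take. Each digit of $x$ occurs in at most one factor, so the modulus of the integrand can be integrated in $x$ exactly.

The product \eqref{product} is classical, and so is the device of estimating two neighbouring factors of such a product together, which we use in Lemma \ref{sines}. Both are familiar from work on the sum of digits function, see Gelfond \cite{gel} and Mauduit and Rivat \cite{mr}. For general Walsh functions they appear in Bourgain \cite[Section 1]{bou}. The passage from the kernel estimate to convergence is the standard Calder\'on-Zygmund and density argument (see \cite{sws}), as in \cite{gat}; we write it out in full. What this note adds is the proof of the kernel estimate by means of \eqref{formula}.

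\begin{thm}[G\'at \cite{gat}]\label{main}
For every $f\in L^1(I^2)$ we have $\lim_{n\to\infty}\sigma_n^{\tri}f=f$ almost everywhere.
\end{thm}

The kernel estimate concerns the functions
\[
L_A:=\max_{2^{A-1}<n\le 2^A}|K_n^{\tri}|\qquad(A\in\mathbb N).
\]
By \eqref{kernel}, $L_A$ is constant on every dyadic square of rank $A$.

\begin{lem}\label{key}
There is an absolute constant $\varepsilon>0$ such that for all integers $0\le a\le A$
\[
\int_{I^2}L_A\le C\qquad\text{and}\qquad \int_{I^2\setminus I_a^2}L_A\le C\,2^{-\varepsilon(A-a)} .
\]
\end{lem}

\section{more lemmas and proofs}

Lemma \ref{key} rests on one elementary inequality.

\begin{lem}\label{sines}
There is an absolute constant $0<\beta<1$ such that for all $A\in\mathbb N$ and $t\in\mathbb R$
\[
R_A(t):=\prod_{j=0}^{A-1}\bigl(1+|\sin 2^jt|\bigr)\le C\,(1+2^A|t|)^{\beta}.
\]
\end{lem}

\begin{proof}
The continuous periodic function $(1+|\sin v|)(1+|\sin 2v|)$ is everywhere less than $4$, because $|\sin v|=1$ forces $\sin 2v=0$. So its maximum is $4^{\beta}$ for some $0<\beta<1$.

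The factors of $R_A(t)$ with $2^j|t|\le1$ have product at most $e^2$, since $1+|\sin v|\le e^{|v|}$ and these numbers $2^j|t|$ add up to at most $2$. The remaining factors are the last $b$ ones, say. Either $b=0$ or $2^{A-b}|t|>1$, so $2^b\le 1+2^A|t|$. Group these factors into consecutive pairs, with at most one left over. Their product is then at most $2\cdot4^{\beta b/2}\le 2(1+2^A|t|)^{\beta}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Put $N:=2^A$ and $W(x,t):=|P_A(x^1,t)P_A(x^2,t)|$. For $0<|t|\le\pi$ we have $0\le F_n(t)\le\min\bigl(n,\pi^2/(nt^2)\bigr)$. Inserting this into \eqref{formula} for $N/2<n\le N$ gives
\begin{equation}\label{majorant}
L_A(x)\le C\int_{-\pi}^{\pi}\frac{N}{(1+N|t|)^2}\,W(x,t)\,dt .
\end{equation}

Fix $t$. The $j$th factor in \eqref{product} has modulus $2|\cos 2^{j-1}t|$ if $u_j=0$, and $2|\sin 2^{j-1}t|$ if $u_j=1$. The digits are independent and $(|\cos v|+|\sin v|)^2=1+|\sin 2v|$, so
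\[
\int_I|P_A(u,t)|\,du=\prod_{j=0}^{A-1}\bigl(|\cos 2^{j-1}t|+|\sin 2^{j-1}t|\bigr)=\sqrt{R_A(t)} .
\]
If we integrate only over $\{u:u_m=1\}$, where $m<A$, then the $m$th factor, which is at least $1$, is replaced by $|\sin 2^{m-1}t|\le 2^{m-1}|t|$. These sets with $m<a$ cover $I\setminus I_a$, and therefore
\[
\int_{I\setminus I_a}|P_A(u,t)|\,du\le 2^{a-1}|t|\sqrt{R_A(t)} .
\]
A point outside $I_a^2$ has at least one coordinate outside $I_a$. Consequently
\begin{equation}\label{means}
\begin{split}
\int_{I^2}W(x,t)\,dx&=R_A(t),\\
\int_{I^2\setminus I_a^2}W(x,t)\,dx&\le\min(1,2^a|t|)\,R_A(t).
\end{split}
\end{equation}

Let $\varepsilon:=(1-\beta)/2$ and note that $\min(1,2^a|t|)\le 2^{-\varepsilon(A-a)}(N|t|)^{\varepsilon}$. Integrate \eqref{majorant} in $x$, apply \eqref{means} and Lemma \ref{sines}, and substitute $s=N|t|$. The result is
\[
\int_{I^2}L_A\le C\int_0^{\infty}\frac{ds}{(1+s)^{2-\beta}},\qquad
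\int_{I^2\setminus I_a^2}L_A\le C\,2^{-\varepsilon(A-a)}\int_0^{\infty}\frac{s^{\varepsilon}\,ds}{(1+s)^{2-\beta}} .
\]
Both integrals converge, because $\beta+\varepsilon<1$.
\end{proof}

Summing a geometric series, we recover the central estimate of G\'at's paper \cite[Lemma 1.2]{gat}.

\begin{cor}\label{tail}
For every $a\in\mathbb N$
\[
\int_{I^2\setminus I_a^2}\sup_{n\ge 2^a}|K_n^{\tri}|\le\sum_{A\ge a}\int_{I^2\setminus I_a^2}L_A\le C .
\]
\end{cor}

\begin{thm}[G\'at \cite{gat}]\label{weak}
For all $f\in L^1(I^2)$ and $\lambda>0$
\[
\mes\{\sigma_*^{\tri}f>\lambda\}\le C\|f\|_1/\lambda .
\]
Moreover, $\sigma_*^{\tri}$ is bounded on $L^p(I^2)$ for $1<p\le\infty$.
\end{thm}

\begin{proof}
Put $C_0:=\sup_A\|L_A\|_1$, which is finite by Lemma \ref{key}. Let $Q$ run over the maximal dyadic squares on which the mean of $|f|$ exceeds $\lambda$, and let $a(Q)$ be the rank of $Q$. These squares are disjoint, so their union $\Omega$ satisfies $\mes\Omega\le\|f\|_1/\lambda$. For $A\in\mathbb N$ define $g_A$ by
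\[
|f|=g_A+\sum_{Q:\ a(Q)\le A}|f|1_Q .
\]
Then $0\le g_A\le|f|$. A square of rank $A$ on which the mean of $|f|$ exceeds $\lambda$ lies in some $Q$ with $a(Q)\le A$, and there $g_A=0$. So $g_A$ has mean at most $\lambda$ on every square of rank $A$. Since $L_A$ is constant on these squares, $g_A*L_A\le C_0\lambda$. It follows that
\[
\sigma_*^{\tri}f\le\sup_A\,(|f|*L_A)\le C_0\lambda+h,\qquad
h:=\sum_Q\sum_{A\ge a(Q)}(|f|1_Q)*L_A .
\]
If $x\in Q$ and $y\notin\Omega$, then $x+y\notin I_{a(Q)}^2$. By Fubini's theorem and Corollary \ref{tail},
\[
\int_{I^2\setminus\Omega}h\le\sum_Q\Bigl(\int_Q|f|\Bigr)\sum_{A\ge a(Q)}\int_{I^2\setminus I_{a(Q)}^2}L_A\le C\|f\|_1 .
\]
Hence
\[
\mes\{\sigma_*^{\tri}f>(C_0+1)\lambda\}\le\mes\Omega+\frac1\lambda\int_{I^2\setminus\Omega}h\le\frac{C\|f\|_1}{\lambda},
\]
and rescaling $\lambda$ gives the first assertion. The second one, which is not needed below, follows from the first and from $\|\sigma_*^{\tri}f\|_\infty\le C_0\|f\|_\infty$ by Marcinkiewicz interpolation.
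\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Each weight in \eqref{kernel} tends to $1$ as $n\to\infty$. So $\sigma_n^{\tri}g\to g$ everywhere when $g$ is a finite linear combination of the functions $\omega_{i,j}$. For such a $g$,
\[
\limsup_{n\to\infty}|\sigma_n^{\tri}f-f|\le\sigma_*^{\tri}(f-g)+|f-g| .
\]
By Theorem \ref{weak} and Chebyshev's inequality, for each $\lambda>0$ the left side exceeds $2\lambda$ on a set of measure at most $C\|f-g\|_1/\lambda$. The admissible functions $g$ are exactly the dyadic step functions, which are dense in $L^1(I^2)$. Hence this set has measure zero for every $\lambda>0$, and $\sigma_n^{\tri}f\to f$ almost everywhere.
\end{proof}

\end{document}
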